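\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{ithmA}{Theorem~\ref{thm:primitive}}
\newtheorem*{ithmB}{Theorem~\ref{thm:flexible}}
\newtheorem*{ithmC}{Theorem~\ref{thm:rigid}}
\newtheorem*{ithmD}{Theorem~\ref{thm:products}}
\newtheorem*{icorA}{Corollary~\ref{cor:page}}
\newtheorem*{icorB}{Corollary~\ref{cor:conjecture}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{ntns}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\X}{{\R X_\varepsilon}}
\newcommand{\df}{\mathrm{d}}
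\newcommand{\ee}{\mathbf{e}}

\title[Higher differentials for T-hypersurfaces]{Flexibility and rigidity of the higher differentials for T-hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From the second page on, the differentials of the Renaudineau--Shaw spectral sequence are governed by the kernel of the restriction from the cohomology of an $n$-dimensional real toric variety to that of a primitive T-hypersurface. We study which kernels occur. The kernel of an arbitrary T-hypersurface is shown to be that of a primitive patchwork of every large degree of the same parity. Primitive patchworks also reproduce the kernel of any smooth hypersurface in cohomological degrees $n/4<q<n/2$ and, if the hypersurface bounds, in any range $a\leq q<3a$ below $n/2$. Two new restrictions on T-hypersurfaces show that both ranges are optimal. We deduce the complete list of the ranks of the higher differentials in projective spaces and in their products. For $n\geq 6$, the degeneracy conjecture of Renaudineau and Shaw holds in a given homology class only when the topology of the ambient variety forces it.
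\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a lattice $M$ of rank $n\geq2$ and a smooth polytope $P$ of $M\otimes\R$. The real locus of its toric variety is a closed $n$-manifold $\R P$ assembled from $2^n$ copies of $P$. A triangulation $K$ of a dilatation $dP$ with vertices in $M$, together with a sign $\varepsilon(v)\in\F_2$ at each vertex, defines a piecewise-linear hypersurface $\X$ of $\R P$. We call it a \emph{T-hypersurface of $dP$}. It is Poincar\'e dual to $d\omega$, where $\omega\in H^1(\R P)$ depends only on $P$; homology and cohomology have coefficients in $\F_2$ unless we say otherwise. We call $\X$ \emph{primitive} if $K$ is primitive, \textit{i.e.}~unimodular, and a \emph{primitive patchwork} if $K$ is also convex. By O.~Viro's theorem \cite{Viro}, a primitive patchwork is isotopic to the real locus of a non-singular algebraic hypersurface.

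A.~Renaudineau and K.~Shaw \cite{RS} bounded the Betti numbers of primitive patchworks by sums of Hodge numbers. Their tool is a spectral sequence, which E.~Brugall\'e, L.~L\'opez de Medrano, and J.~Rau \cite{BLR} extended to all primitive T-hypersurfaces. We write $(E_r^{p,q}(\X))$ for its cohomological version.

\begin{conj}[{\cite[Conjecture 1.10]{RS}}]
The differentials of $E_r(\X)$ are zero for every $r\geq2$.
\end{conj}

For a subset $S$ of $\R P$, consider the graded ideal $I(S)$ with components
\[
I^q(S):=\ker\left(H^q(\R P)\longrightarrow H^q(S)\right).
\]
J.~Chenal \cite{Che} proved that the pages satisfy Poincar\'e duality and derived a vanishing criterion: if $r=n-2q\geq2$, the differentials of $E_r(\X)$ are zero exactly when $I^q(\X)=0$. He established the \emph{real Lefschetz property}, namely $I^q(\X)=0$ for all $q<\frac n2$, for the Viro triangulations of the simplex, and he suggested that it might always hold. The vanishing of $I^1(\X)$ reappears in \cite{Che2}, as a condition expected to be automatic, in the characterisation of T-hypersurfaces with a maximal number of components.

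Chenal's argument gives slightly more than his criterion. The page of index $n-2q\geq2$ has only two differentials that can be non-zero. They have the same rank, and the image of one of them, which we denote by $\delta_q$, is $I^q(\X)$; see Proposition~\ref{prop:image}. The problem behind the conjecture is therefore to decide which ideals $I(\X)$ occur. This is the subject of the present article.

\subsubsection*{Primitivity} Primitive patchworks obey strong constraints, such as the bounds of \cite{RS} and B.~Bertrand's formula for the Euler characteristic \cite{Ber}. Our first result says that, in large degree, neither primitivity nor convexity constrains the ideal.

\begin{ithmA}[Reduction to primitive patchworks]
Let $Z$ be any non-empty T-hypersurface of $eP$. For every large $d\equiv e\pmod 2$, there is a primitive patchwork $\X$ of $dP$ with $I(\X)=I(Z)$.
\end{ithmA}

A comparison of a different kind, between the isotopy types of primitive and non-primitive maximal plane curves of even degree, was recently obtained by A.~Demory \cite{Dem2}.

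\subsubsection*{Flexibility and rigidity} Next we compare primitive patchworks with arbitrary smooth hypersurfaces, which we always assume closed and non-empty.

\begin{ithmB}[Flexibility]
Let $Z\subset \R P$ be a smooth hypersurface dual to $e\omega$, and let $1\leq a\leq b<\frac n2$ be integers. Assume that
\begin{enumerate}
\item $a>\frac n4$, or that
\item $e$ is even and $b<3a$.
\end{enumerate}
Then, for every large $d\equiv e\pmod2$, there is a primitive patchwork $\X$ of $dP$ such that $I^q(\X)=I^q(Z)$ for all $a\leq q\leq b$.
\end{ithmB}

Thus the differentials of the pages $2\leq r<\frac n2$ are subject only to the constraints shared by all smooth hypersurfaces. Neither numerical hypothesis can be weakened, for any value of $(n,a,b)$.

\begin{ithmC}[Rigidity]
Let $1\leq a\leq b<\frac n2$ be integers.
\begin{enumerate}
\item If $a\leq\frac n4$, there are a smooth $n$-polytope $P$ and a smooth hypersurface $Z$ dual to $\omega$ such that $I^a(\X)\neq I^a(Z)$ for every T-hypersurface of every odd dilatation of $P$.
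\item If $b\geq 3a$, there are a smooth $n$-polytope $P$ and a null-homologous smooth hypersurface $Z$ such that no T-hypersurface of a dilatation of $P$ has both $I^a(\X)=I^a(Z)$ and $I^b(\X)=I^b(Z)$.
\end{enumerate}
\end{ithmC}

Restrictions on non-primitive T-hypersurfaces were found by I.~Itenberg and E.~Shustin \cite{IS}, who bound Betti numbers in terms of the degree. Those behind Theorem~\ref{thm:rigid} do not weaken as the degree grows.

\subsubsection*{Degeneracy} The case $a=b$ of Theorem~\ref{thm:flexible} settles each page separately.

\begin{icorA}
Let $1\leq q\leq\frac n2-1$. For every large even $d$, every linear subspace of $H^q(\R P)$ is the image of $\delta_q$ for some primitive patchwork of $dP$.
\end{icorA}

In products of projective spaces we can treat all the pages at once.

\begin{ithmD}[Products of projective spaces]
Suppose that the toric variety of $P$ is $\PP^{n_1}\times\cdots\times\PP^{n_k}$. A sequence $(\rho_q)_{1\leq q\leq n/2-1}$ is the sequence of ranks of the $\delta_q$ for a primitive T-hypersurface of some dilatation of $P$ if and only if there is a non-empty set of monomials dividing $x_1^{n_1}\cdots x_k^{n_k}$, closed under taking divisors, with exactly $\dim H^q(\R P)-\rho_q$ elements of degree $q$ for each such $q$. In that case, the sequence is realised by a primitive patchwork of $dP$ for every large even $d$.
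\end{ithmD}

The theorem of G.~Clements and B.~Lindstr\"om \cite{CL} turns this condition into explicit inequalities. Finally, we determine what survives of the conjecture.

\begin{icorB}
Let $n\geq6$ and $e\in\{0,1\}$. The conjecture holds for all primitive patchworks of all $dP$ with $d\equiv e\pmod 2$ if and only if $I^{\lfloor n/2\rfloor-1}(Z)=0$ for every smooth hypersurface $Z$ dual to $e\omega$.
\end{icorB}

The hypothesis $n\geq6$ is needed. For cubes with odd sides, the conjecture holds precisely when $n\leq5$ (Corollary~\ref{cor:cubes}), although the topological condition already fails for $n=4$ and $n=5$.

\subsubsection*{Method} We prescribe the signs of a patchwork along a polyhedron of $\R P$ in general position. Where the projections to $P$ of several of its sheets cross, this imposes congruences modulo $2$ on the vertices of the triangulation. Section~\ref{sec:parities} solves these congruences, using the variant of the Knudsen--Mumford--Waterman theorem proved in Section~\ref{sec:fans}. The patchworks are built in Section~\ref{sec:construction}, the restrictions are proved in Section~\ref{sec:restrictions}, and Section~\ref{sec:degeneracy} contains the applications.

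\section{Primitive slices of fans}\label{sec:fans}

A fan, or a subdivision of a polytope, is \emph{convex} if its maximal cells are the domains of linearity of a convex function on its support. Stellar subdivisions and intersections with affine subspaces preserve convexity; see \cite{DRS} for background. The \emph{generators} of a rational simplicial fan are the primitive vectors of its rays. The \emph{index} of a full-dimensional cone is the absolute value of the determinant of its generators. Suppose that $F$ is the set of generators of a cone and that $p=\sum_{v\in F}\lambda_vv$ is primitive, with all $\lambda_v>0$. The stellar subdivision at $p$ only affects the cones containing $F$. It cuts a maximal one into the cones obtained by exchanging some $v\in F$ for $p$, and this exchange multiplies the index by $\lambda_v$.

\begin{dfn}
Let $\Lambda$ be a lattice of rank $n+2$, let $(\ee_1,\ee_2)$ be the standard basis of $\Z^2$, and let $\pi=(\pi_1,\pi_2)\colon\Lambda\to\Z^2$ be a surjective homomorphism. A \emph{Cayley fan} is a convex rational simplicial fan $\Sigma$, with full-dimensional support $C\subset\Lambda\otimes\R$, whose generators are all sent by $\pi$ to $\ee_1$ or $\ee_2$. Accordingly, a generator has \emph{type} $1$ or $2$. For $\beta\in\Z_{>0}^2$, the \emph{slice} $C_\beta$ is the polytope $C\cap\{\pi=\beta\}$, with the affine lattice $\Lambda\cap\{\pi=\beta\}$.
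\end{dfn}

Every maximal cone of a Cayley fan has generators of both types.

\begin{prop}\label{prop:slices}
For every Cayley fan $\Sigma$, there are integers $u,w\geq0$ with $u+w$ even that have the following property. Put $\beta_1=(u+1,w)$ and $\beta_2=(u,w+1)$. For all integers $r_1,r_2\geq1$, the slice $C_{r_1\beta_1+r_2\beta_2}$ has a convex primitive triangulation that refines the subdivision induced by $\Sigma$.
\end{prop}

This is a variant of the Knudsen--Mumford--Waterman theorem \cite{KKMS,HPPS}, close to the results of K.~Adiprasito, G.~Liu, and M.~Temkin \cite{ALT} and of G.~Liu \cite{Liu}. Lowering the index with a lattice point of the fundamental parallelepiped goes back to \cite{KKMS}, and the use of two dilatation parameters to reach all large factors is Liu's. We include a proof because we need the parity condition and also convexity, which is asserted but not proved in \cite{Liu}.

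Let $k\in\{1,2\}$ and $\beta_1,\dots,\beta_k\in\Z^2_{>0}$. Form the lattice $\tilde\Lambda=\Lambda\oplus\Z o_1\oplus\cdots\oplus\Z o_k$, with its projection $t\colon\tilde\Lambda\to\Z^k$. Define $g=(g_1,g_2)\colon\tilde\Lambda\to\Z^2$ by $g|_\Lambda=\pi$ and $g(o_a)=-\beta_a$. The cones $\tilde\Delta=\langle\Delta,o_1,\dots,o_k\rangle$, for $\Delta$ maximal in $\Sigma$, are the maximal cones of a convex fan $\tilde\Sigma_0$. We denote its support by $\tilde C$ and put $C'=\tilde C\cap\{g=0\}$. The projection to $\Lambda$ identifies $C'\cap\{t=(r_a)_a\}$ with the slice of $C$ at $\sum r_a\beta_a$, lattices included. A vector $p\in\tilde\Lambda$ is \emph{admissible} if $t(p)$ is a standard basis vector and $g_1(p),g_2(p)\leq0$. Such a vector is primitive, and the $o_a$ are admissible.

\begin{lem}\label{lem:separation}
Let $\tilde\Sigma$ be obtained from $\tilde\Sigma_0$ by stellar subdivisions at admissible vectors. Then $C'$ is the support of a convex simplicial fan $\Sigma'$ with admissible generators such that every maximal cone of $\Sigma'$ lies in a maximal cone of $\tilde\Sigma$ of the same index. Here the indices of $\Sigma'$ are computed in $\ker g$.
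\end{lem}

\begin{proof}
Call a two-dimensional cone $\langle p,v\rangle$ of the fan \emph{bad} if $v$ is a generator of $\Sigma$, say of type $j$, and $p$ is admissible with $g_j(p)<0$. Its \emph{level} is $g_1(p)+g_2(p)<0$. Choose a bad cone of least level and subdivide at the admissible vector $p+v$. This does not change any index. It removes the chosen cone, and each new bad cone contains $p+v$, so it has a greater level. Hence we reach a fan without bad cones after finitely many steps.

On a cone of this fan, $g_j\geq0$ if the cone has a generator of $\Sigma$ of type $j$, and $g_j\leq 0$ otherwise. So $\{g=0\}$ meets every cone along a face, and $C'$ is the support of a subfan $\Sigma'$. It is convex, and its generators are admissible.

Let $\sigma'$ be a maximal cone of $\Sigma'$ and $x$ a point of its relative interior. The subspace $\{g=0\}$ meets the interior of $\tilde C$, because $\sum\beta_a$ is interior to $\pi(C)$. Thus $\sigma'$ has codimension $2$, and $x$ is interior to $\tilde C$. Some maximal cone $\sigma$ then contains points arbitrarily close to $x$ at which $g_1,g_2>0$. It has $\sigma'$ as a face and has generators $v_1,v_2$ of types $1$ and $2$, so $\sigma=\langle\sigma',v_1,v_2\rangle$. Since $\tilde\Lambda=\ker g\oplus\Z v_1\oplus\Z v_2$, the cones $\sigma$ and $\sigma'$ have the same index.
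\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slices}]
We argue by induction on the largest index of a cone of $\Sigma$. If it is $1$, take $u=w=0$. Lemma~\ref{lem:separation}, applied with $k=1$ to the single vector $(r_1,r_2)$ and to the fan $\tilde\Sigma_0$, gives the triangulation.

Otherwise, take $k=2$, $\beta_1=(u_0+1,w_0)$, and $\beta_2=(u_0,w_0+1)$, where $u_0=2n$ and $w_0=2n(u_0+1)$. We will construct $\tilde\Sigma$ so that the fan $\Sigma'$ of Lemma~\ref{lem:separation}, which is a Cayley fan for $t\colon \ker g\to\Z^2$, has a smaller largest index. This is enough. Indeed, if $u',w'$ work for $\Sigma'$, the vectors $(u'+1)\beta_1+w'\beta_2$ and $u'\beta_1+(w'+1)\beta_2$ work for $\Sigma$. They have the required form, as they differ by $(-1,1)$ and the sum of their coordinates is the odd number $(u'+w'+1)(u_0+w_0+1)$.

Start from $\tilde\Sigma_0$. As long as some $\tilde\Delta$ of index greater than $1$ is still a cone of the current fan, perform the following pass. Choose a non-empty set $F$ of generators of $\Delta$ and a lattice point
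\[
m=\sum_{v\in F}\lambda_vv,\qquad 0<\lambda_v<1.
\]
The integers $\pi_1(m),\pi_2(m)$ lie in $[0,n]$ and are not both zero. Let $j$ be the least index with $\pi_j(m)>0$. Then $F$ contains at least two generators of type $j$; let $v_0$ be one of them. Whenever $\langle p,F\rangle$ is a cone of the current fan, with $p$ an admissible generator, two moves are available.
\begin{itemize}
\item The move from $p$ to $p'=p+m$ is the subdivision at $p+m$.
\item The move from $p$ to $p'=p+v_0$ is the subdivision at $p+v_0$, followed by the subdivision at
\[
p+m=(1-\lambda_{v_0})p+\lambda_{v_0}(p+v_0)+\sum_{v\in F\setminus\{v_0\}}\lambda_vv.
\]
\end{itemize}
No move increases an index. Either move cuts a maximal cone containing $\langle p,F\rangle$ into cones of strictly smaller index and one further cone, in which $p$ is exchanged for $p'$.

For $a=1$ and then for $a=2$, write the $j$th coordinate of $\beta_a$ as $c\,\pi_j(m)+c'$ with $0\leq c'<\pi_j(m)$. We have $c\geq2$. Starting at $o_a$, make one move by $m$, then $c'$ moves by $v_0$, and then $c-1$ moves by $m$. We end at $q_a=o_a+cm+c'v_0$, and $g_j(q_a)=0$. The other coordinate of $g(q_a)$ is non-positive: if $j=2$, this holds because $\pi_1(m)=0$, and if $j=1$, because $c\,\pi_2(m)\leq(u_0+1)n\leq w_0$. Every centre of subdivision has the form $o_a+im+i'v_0$ with $1\leq i\leq c$ and $0\leq i'\leq c'$. So it is admissible and lies in the relative interior of $\langle o_a,F\rangle$.

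Let $\tilde\Delta_1$ be a maximal cone of $\tilde\Sigma_0$ that was intact before the pass. If $F\not\subset\Delta_1$, it is still intact. If $F\subset\Delta_1$, it has been cut into cones of smaller index and the \emph{core} $\langle\Delta_1,q_1,q_2\rangle$. On the core, $g_j$ is non-negative and vanishes on a face of codimension at least $2$. The other coordinate of $g$ is not identically zero on this face, which contains a generator of the other type. So the core meets $\{g=0\}$ in codimension at least $3$.

After finitely many passes we obtain $\tilde\Sigma$. A maximal cone of $\Sigma'$ has codimension $2$ and therefore lies in no core. By Lemma~\ref{lem:separation}, its index is less than the largest index of $\Sigma$.
\end{proof}

\section{T-hypersurfaces and their kernels}

\begin{ntns}
Let $G=\operatorname{Hom}(M;\F_2)$. For a face $Q$ of $P$, let $G_Q\subset G$ be the annihilator of the lattice vectors parallel to $Q$, and let $v_Q$ be any vertex of $Q$. We identify $\R P$ with the quotient of $G\times P$ by the relations $(s;x)\sim(s+g;x)$, for $x\in Q$ and $g\in G_Q$; \textit{cf.} \cite[Chapter 11]{GKZ}. We write $[s;x]$ for its points and $\mu\colon\R P\to P$ for the projection. We identify $dP$ with $P$ by homothety. For an integer $e$, we put
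\[
M_Q^e:=\{m\in M/2M\mid \langle m,g\rangle=e\langle v_Q,g\rangle\text{ for all }g\in G_Q\}.
\]
This affine space has dimension $\dim Q$. If $d\equiv e\pmod 2$, it is the set of reductions of the lattice points of the affine span of $dQ$.
\end{ntns}

Let $\LL_e$ be the real line bundle on $\R P$ whose sections are the continuous functions $f$ on $G\times P$ satisfying
\[
f(s+g;x)=(-1)^{e\langle v_Q,g\rangle}f(s;x)\qquad(x\in Q,\ g\in G_Q).
\]
It depends only on the parity of $e$. Its first Stiefel--Whitney class is $e\omega$, where $\omega:=w_1(\LL_1)$.

\begin{dfn}
Let $K$ be a triangulation of $dP$ with vertices in $M$, and let $\varepsilon$ be an $\F_2$-valued function on its vertices. Denote by $(x_v)_v$ the barycentric coordinates of a point $x$ in $K$. The \emph{T-hypersurface} $\X$ is the zero set of the following section of $\LL_d$:
\[
f_\varepsilon(s;x):=\sum_v(-1)^{\varepsilon(v)+\langle v,s\rangle}x_v.
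\]
\end{dfn}

The cubical model used in \cite{Che} is carried to this one by moving the barycentres of the simplices, so both have the same ideal. Each lifted simplex carrying both signs is the join of its positive face and its negative face. The segments of these joins make $\{|f_\varepsilon|\leq c\}$, for $0<c<1$, an interval bundle over $\X$. They also provide deformation retractions of $\{|f_\varepsilon|<1\}$ onto $\X$ and of $\R P\setminus\X$ onto $\{|f_\varepsilon|=1\}$.

For $S\subset\R P$, let $V_q(S)$ be the image of $H_q(S)$ in $H_q(\R P)$; its annihilator is $I^q(S)$. If $S$ and $S'$ are disjoint, then $V(S)$ and $V(S')$ are orthogonal for the intersection form. If $S$ is compact and locally contractible, Poincar\'e--Lefschetz duality gives
\begin{equation}\label{eq:duality}
I^q(S)\cap[\R P]=V_q(S)^\perp=V_{n-q}(\R P\setminus S).
\end{equation}

\begin{lem}\label{lem:boundary}
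Let $S\subset\R P$ be a compact polyhedron or a closed smooth submanifold, with $2\dim S<n$. If $Z$ is the boundary of a regular or tubular neighbourhood of $S$, then $I(Z)=I(S)$.
\end{lem}

\begin{proof}
The two sides of $Z$ give $V(\R P\setminus Z)=V(S)+V(\R P\setminus S)$. For dimensional reasons, $V(S)$ is contained in $V(S)^\perp=V(\R P\setminus S)$. We conclude with \eqref{eq:duality}.
\end{proof}

Now let $\X$ be primitive. We index the spectral sequence as in \cite{Che}: $q$ is the cohomological degree, $p$ refers to an increasing filtration, and $\df_r$ has bidegree $(-r,1)$. We use the following known facts; see \cite{RS,ARS,BLR} and \cite[Section 5]{Che}.
\begin{enumerate}
\item The restriction $H^*(\R P)\to H^*(\X)$ is the abutment of a morphism of spectral sequences $E_r(\R P)\to E_r(\X)$.
\item We have $E_1^{p,q}(\R P)=0$ unless $p=q$, and $E_1^{p,q}(\X)=0$ unless $p=q$ or $p+q=n-1$.
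\item The map $E_1^{q,q}(\R P)\to E_1^{q,q}(\X)$ is an isomorphism if $2q<n-1$.
\item For $r\geq1$, the differentials $\df_r^{p,q}$ and $\df_r^{n-1-p+r,n-2-q}$ of $E_r(\X)$ have the same rank.
\end{enumerate}
By (2), a non-zero differential of index $r\geq 2$ has $r=n-2q$ for some $1\leq q\leq\frac n2-1$, and it is either
\[
\delta_q:=\df_{n-2q}^{n-q,q-1}\colon E_{n-2q}^{n-q,q-1}(\X)\longrightarrow E_{n-2q}^{q,q}(\X)
\]
or the differential paired with $\delta_q$ by (4). The next statement is implicit in the proof of \cite[Theorem 6.2]{Che}.

\begin{prop}\label{prop:image}
For $1\leq q\leq\frac n2-1$, the target of $\delta_q$ is naturally $H^q(\R P)$, and the image of $\delta_q$ is $I^q(\X)$.
\end{prop}

\begin{proof}
By (2), $\delta_q$ is the only differential of positive index that can enter or leave the position $(q,q)$. With (3), this identifies its target with $E_1^{q,q}(\R P)=H^q(\R P)$ and its cokernel with $E^{q,q}_\infty(\X)$. Since $E_\infty^{p,q}(\X)=0$ for $p<q$, this cokernel is a subspace of $H^q(\X)$. By (1), the restriction map is the quotient map onto the cokernel followed by this inclusion.
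\end{proof}

\section{Triangulations with prescribed parities}\label{sec:parities}

\begin{dfn}
Let $T$ be a triangulation of $P$ with arbitrary real vertices, and let $e$ be an integer. A \emph{parity condition} on $T$ assigns to every simplex $\tau$ a non-empty affine subspace $E_\tau\subset M_Q^e$, where $Q$ is the smallest face containing $\tau$, in such a way that $\dim E_\tau\geq\dim\tau$ and that $E_{\tau'}\subset E_\tau$ whenever $\tau'\leq\tau$.
\end{dfn}

\begin{thm}[Prescribed parities]\label{thm:parities}
Let $(E_\tau)$ be a parity condition on a convex triangulation $T$. For every large $d\equiv e\pmod2$, there are a convex primitive triangulation $K$ of $dP$ and a homeomorphism $\phi\colon P\to dP$, sending each face $Q$ onto $dQ$, such that every $\phi(\tau)$ is a subcomplex of $K$ whose vertices reduce modulo $2$ to points of $E_\tau$.
\end{thm}

We first solve the problem modulo $2$. The conclusion below is the combinatorial counterpart of the $\F_2$-primitivity of S.~Dentan \cite{Den}. It is also analogous to the simplexwise injective approximations of \cite[Section 2]{GRW}.

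\begin{lem}\label{lem:colouring}
There are an iterated stellar subdivision $T'$ of $T$ and a map $c$ from its vertices to $M/2M$ such that $c(v)\in E_\tau$ whenever $v\in\tau$, and such that the vertices of each simplex of $T'$ have affinely independent values.
\end{lem}

\begin{proof}
Start with the barycentric subdivision, and choose $c(v)\in E_v$ for the vertices $v$ of $T$. We treat the other simplices of $T$ by increasing dimension. When $\tau$ is treated, we only subdivide at points of its relative interior. Hence the simplices treated earlier do not change, and $\tau$ is still a cone over its subdivided boundary when its turn comes.

Let $k=\dim\tau$, and identify $E_\tau$ with $\F_2^l$, where $l\geq k$. For each vertex $v\in\partial\tau$, choose a lift $w(v)\in\Z^{l+1}$ of $(c(v),1)$. On each simplex of $\partial\tau$, these vectors are independent modulo $2$, and there are at most $l$ of them. So we can give the apex of the cone a vector with odd last coordinate such that the vectors of each $k$-simplex $\rho\subset\tau$ are independent over $\mathbb{Q}$. Let $\nu(\rho)$ be the index of the group they generate in its saturation.

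Suppose that the vertex set $F$ of some simplex in $\tau$ satisfies $\sum_{v\in F}w(v)\equiv0\pmod 2$. This simplex is not contained in $\partial\tau$. Subdivide at its barycentre, and give the new vertex the integral vector $\frac12\sum_{v\in F}\pm w(v)$. Changing one sign changes the parity of the last coordinate, so we can make this coordinate odd. Each $k$-simplex containing $F$ is replaced by at most $k+1$ simplices, on which $\nu$ is halved. Thus $\sum_\rho(k+2)^{\nu(\rho)}$ decreases, and the process stops. At that point the vectors of every simplex in $\tau$ are independent modulo $2$, and we define $c$ by $w(v)\equiv(c(v),1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parities}]
Let $T'$ and $c$ be given by Lemma~\ref{lem:colouring}; note that $T'$ is convex. The cells $\rho\times[\ee_1,\ee_2]$, for $\rho\in T'$, form a convex subdivision of the prism $\Pi=P\times[\ee_1,\ee_2]$. Refine it, without new vertices, to a convex triangulation $T''$.

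The triangulation $T''$ remains a convex triangulation of $\Pi$ if its vertices are slightly moved within the open faces that contain them. Indeed, with the same heights, each maximal simplex still lifts to a lower facet. These simplices still cover $\Pi$, because each of their facets either is shared by two of them or lies in $\partial\Pi$.

Fix a large $d_1\equiv e\pmod2$, and put $d_2=d_1+2$. Let $v$ be a vertex of $T'$ in the relative interior of a face $Q$. As $c(v)\in M_Q^e$, for $j=1,2$ the affine span of $d_jQ$ contains a lattice point $v_j\equiv c(v)$ whose distance to $d_jv$ is bounded independently of $d_1$. We apply the preceding remark to the displacement $(v,\ee_j)\mapsto(v_j/d_j,\ee_j)$ and rescale the last two coordinates. It shows that the vectors $(v_j,\ee_j)\in M\oplus\Z^2$ are the generators of a Cayley fan $\Sigma$, with the combinatorics of $T''$ and with support
\[
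C=\{(x,y_1,y_2)\mid y_1,y_2\geq0,\ x\in(d_1y_1+d_2y_2)P\}.
\]
The assignment $(v,\ee_j)\mapsto(v_j,\ee_j)$ extends, linearly on cones, to a homeomorphism from the cone over $\Pi$ to $C$ that preserves $(y_1,y_2)$. Let $\beta=(y_1,y_2)\in\Z^2_{>0}$ and $d=d_1y_1+d_2y_2$. Restricting to the slices at $\beta$, we get a homeomorphism $\phi\colon P\to C_\beta=dP$ that respects the faces. For $\tau\in T$, the set $\phi(\tau)$ is the slice of the subfan $\Sigma_\tau$ corresponding to $\tau\times[\ee_1,\ee_2]$.

We claim that if $y_1+y_2$ is odd, every lattice point $x$ of $\phi(\tau)$ reduces to a point of $E_\tau$. Take a cone of $\Sigma_\tau$ containing $(x,\beta)$. Its generators reduce to vectors $(c(v),\ee_j)$, where the $v$ are vertices of a single simplex of $T'$ in $\tau$. At most one $v$ occurs twice, since the vertices of a simplex do not contain a parallelogram. In a linear relation among these vectors, each $v$ occurs an even number of times, by the affine independence of the $c(v)$. As $(c(v),\ee_1)+(c(v),\ee_2)\neq0$, the generators are independent modulo $2$. So the coefficients of $(x,\beta)$ on them have odd denominators. Their sum $y_1+y_2$ is odd, and hence $x$ reduces to an affine combination of points $c(v)\in E_\tau$. This proves the claim.

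Let $\beta_1,\beta_2$ be given by Proposition~\ref{prop:slices}. Take $\beta=(R-r)\beta_1+r\beta_2$ with $R$ odd and $0<r<R$. Then $y_1+y_2$ is odd, and the proposition provides the required triangulation of $dP$, where
\[
d=Rd_0+2r,\qquad d_0=(u+1)d_1+wd_2\equiv e\pmod 2.
\]
For a given $R$, these are the integers of the parity of $e$ between $Rd_0+2$ and $Rd_0+2R-2$. Once $R>d_0$, the ranges for $R$ and $R+2$ leave no gap. So every large $d\equiv e\pmod 2$ occurs.
\end{proof}

\section{Construction of patchworks with prescribed kernel}\label{sec:construction}

An iterated barycentric subdivision $L$ of $P$ lifts to a triangulation of the piecewise-linear manifold $\R P$. Choose a centre in the relative interior of each lifted simplex, with no symmetry requirement. These centres define a derived subdivision, and hence a decomposition of $\R P$ into dual cells; \textit{cf.} \cite[\S64]{Mun}. We call it a \emph{dual decomposition}. Its cells are as small as we wish if $L$ is fine. For $y\in\R P$, let $\kappa(y)$ be the codimension of the open dual cell containing $y$.

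\begin{lem}\label{lem:generic}
The centres can be chosen so that, for every face $Q$ and every $k\geq1$, the set of points $x$ of the relative interior of $Q$ with
\[
\sum_{y\in\mu^{-1}(x)}\kappa(y)\geq k
\]
has dimension at most $\dim Q-k$. In particular, this sum never exceeds $n$.
\end{lem}

\begin{proof}
We treat the simplices $\rho$ of $L$ by increasing dimension and prove the bound $\dim\rho-k$ in the relative interior of $\rho$. Identify each of the $l$ lifts of $\rho$ with $\rho$, and denote their centres by $z_1,\dots,z_l$. The relative interior of the $i$th lift is the union of the open simplices $z_i*\eta_i$, where $\eta_i$ is empty or is a simplex of the subdivision already built on its boundary. Let $j_i$ be the codimension of $z_i*\eta_i$ in $\rho$. This simplex corresponds to a flag of faces whose smallest member has dimension at most $j_i$, so $\kappa\leq j_i$ on it.

Fix $\eta_1,\dots,\eta_l$, and consider the semi-algebraic set of tuples $(x,z_1,\dots,z_l)$ of interior points with $x\in z_i*\eta_i$ for all $i$. Given $x$, the point $z_i$ lies in the affine span of $x$ and $\eta_i$, which has codimension $j_i$. So this set has dimension at most $(l+1)\dim\rho-\sum j_i$. Its fibre over a generic $(z_1,\dots,z_l)$ has dimension at most $\dim\rho-\sum j_i$, and it is empty if this number is negative. There are only finitely many choices of the $\eta_i$.
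\end{proof}

From now on, all dual decompositions satisfy Lemma~\ref{lem:generic}.

\begin{dfn}
A nowhere vanishing section $f$ of $\LL_e$ over $B\subset\R P$ has \emph{affine signs} if, for every face $Q$ and every $x$ in its relative interior, there is an $m\in M_Q^e$ such that the numbers $(-1)^{\langle m,s\rangle}f(s;x)$, for $[s;x]\in B$, all have the same sign.
\end{dfn}

The condition at $x$ is automatic if $B$ has at most three points over $x$. Indeed, for any $m_0\in M_Q^e$, the sign of $(-1)^{\langle m_0,s\rangle}f(s;x)$ defines an $\F_2$-valued function on at most three points of $G/G_Q$. These points are affinely independent, so the function extends to an affine one. We obtain $m$ by adding its linear part to $m_0$.

\begin{prop}[Prescribed signs]\label{prop:signs}
Let $B$ be a subcomplex of the $(n-1)$-skeleton of a dual decomposition, and let $f$ be a section of $\LL_e$ over $B$ with affine signs. For every large $d\equiv e\pmod2$, there are a primitive patchwork $\X$ of $dP$ and a homeomorphism $\phi\colon P\to dP$ respecting the faces such that the section
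\[
f'(s;x):=f_\varepsilon(s;\phi(x))
\]
is a positive multiple of $f$ at each point of $B$. Moreover, $I(\{f'=0\})=I(\X)$.
\end{prop}

\begin{proof}
For $s\in G$, let $B_s$ be the polyhedron of the points $x\in P$ with $[s;x]\in B$. Cut $P$ by finitely many hyperplanes so that each $B_s$ is a union of cells. The barycentric subdivision $T$ of this convex subdivision is a convex triangulation in which every $B_s$ is a subcomplex.

Let $\tau\in T$, let $Q$ be the smallest face containing it, and put $S_\tau=\{s\in G\mid\tau\subset B_s\}$. For $s\in S_\tau$, the function $f(s;\cdot)$ has a constant sign $(-1)^{\theta(s,\tau)}$ on $\tau$. Define
\[
E_\tau:=\{m\in M_Q^e\mid s\mapsto\theta(s,\tau)+\langle m,s\rangle\text{ is constant on }S_\tau\}.
\]
These affine spaces are non-empty by hypothesis, and they increase with $\tau$. If $S_\tau$ is empty, then $E_\tau=M_Q^e$. Otherwise $S_\tau$ is a union of $k\geq1$ cosets of $G_Q$, and the function in the definition is constant on each of them. So $E_\tau$ is cut out by $k-1$ equations, whereas $\dim\tau\leq\dim Q-k$ by Lemma~\ref{lem:generic}. Thus $(E_\tau)$ is a parity condition.

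Let $K$ and $\phi$ be given by Theorem~\ref{thm:parities}. For a vertex $v$ of $K$, let $\tau$ be the smallest simplex containing $\phi^{-1}(v)$. Define $\varepsilon(v)$ as the common value of $\theta(s,\tau)+\langle v,s\rangle$ for $s\in S_\tau$, or as $0$ if $S_\tau$ is empty. For any $\tau\subset B_s$, all the vertices $v$ of the subcomplex $\phi(\tau)$ then satisfy $\varepsilon(v)+\langle v,s\rangle=\theta(s,\tau)$. Hence $f'(s;\cdot)=(-1)^{\theta(s,\tau)}$ on $\tau$.

Finally, the linear homotopy from $\phi$ to the homothety respects the faces. The homeomorphism of $\R P$ induced by $\phi$ is therefore homotopic to the identity, which gives the last assertion.
\end{proof}

Let $Z$ be a smooth hypersurface dual to $e\omega$ or a non-empty T-hypersurface of $eP$. In both cases, $Z$ has a closed neighbourhood $D$ that is an interval bundle over it, and $Z$ is the zero set of a section $f$ of $\LL_e$ that changes sign along each fibre of $D$.

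\begin{lem}[Comparison]\label{lem:comparison}
Let $A$ be a subcomplex of a dual decomposition that is disjoint from $Z$ and contains the closure of $\R P\setminus D$. Let $a\geq1$, and suppose that $f$ has affine signs over the $(n-a)$-skeleton $B$ of $A$. Then the patchworks given by Proposition~\ref{prop:signs} satisfy $I^q(\X)=I^q(Z)$ for $a\leq q\leq n-a$.
\end{lem}

\begin{proof}
Put $X'=\{f'=0\}$. Since $q\geq a$, we have
\[
V_{n-q}(\R P\setminus Z)=V_{n-q}(A)=V_{n-q}(B)\subset V_{n-q}(\R P\setminus X').
\]
By \eqref{eq:duality}, $I^q(Z)\subset I^q(X')$.

Conversely, let $\alpha\in I^q(X')$, and let $\vartheta$ be the Thom class of $\LL_e$. The class $\alpha$ vanishes on the open neighbourhood $\{|f'|<1\}$ of $X'$. Hence $\alpha\cup (f')^*\vartheta=0$ in $H^{q+1}(\R P,\R P\setminus X')$. The linear homotopy from $f'$ to $f$ does not vanish on $B$, so $\alpha\cup f^*\vartheta=0$ in $H^{q+1}(\R P,B)$. Since $q\leq n-a$, we have $H^q(A,B)=0$, and $H^{q+1}(\R P,A)\to H^{q+1}(\R P,B)$ is injective. Thus $\alpha\cup f^*\vartheta$ vanishes in $H^{q+1}(\R P,A)$, and therefore in $H^{q+1}(D,\partial D)$. Now $f^*\vartheta\in H^1(D,\partial D)$ is the Thom class of $D\to Z$, because $f$ changes sign along the fibres. The Thom isomorphism gives $\alpha|_Z=0$.
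\end{proof}

\begin{thm}[Reduction to primitive patchworks]\label{thm:primitive}
Let $Z$ be any non-empty T-hypersurface of $eP$. For every large $d\equiv e\pmod 2$, there is a primitive patchwork $\X$ of $dP$ with $I(\X)=I(Z)$.
\end{thm}

\begin{proof}
Let $f=f_{\varepsilon_0}$ be the section defining $Z$, and take $D=\{|f|\leq1-\frac1{n+1}\}$. In a fine enough dual decomposition, the union $A$ of the closed $n$-cells that meet the closure of $\R P\setminus D$ lies in $\{|f|>1-\frac2{n+1}\}$. Let $x\in P$, and let $v$ be a vertex with the largest barycentric coordinate at $x$, so that $x_v\geq\frac1{n+1}$. If $[s;x]\in A$, the terms of $f(s;x)$ whose sign is opposite to that of the sum have total weight less than $\frac1{n+1}$. So $f(s;x)$ has the sign $(-1)^{\varepsilon_0(v)+\langle v,s\rangle}$. Taking for $m$ the reduction of $v$, we see that $f$ has affine signs over $A$. Lemma~\ref{lem:comparison} with $a=1$ gives the equality in degrees $1$ to $n-1$. Both ideals are zero in degree $0$ and contain $H^n(\R P)$.
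\end{proof}

\begin{thm}[Flexibility]\label{thm:flexible}
Let $Z\subset \R P$ be a smooth hypersurface dual to $e\omega$, and let $1\leq a\leq b<\frac n2$ be integers. Assume that
\begin{enumerate}
\item $a>\frac n4$, or that
\item $e$ is even and $b<3a$.
\end{enumerate}
Then, for every large $d\equiv e\pmod2$, there is a primitive patchwork $\X$ of $dP$ such that $I^q(\X)=I^q(Z)$ for all $a\leq q\leq b$.
\end{thm}

\begin{proof}
Let $A_+$ be the union of the closed $n$-cells that meet the closure of $\R P\setminus D$, and let $A_-$ be the union of those that meet $Z$. We take the dual decomposition fine enough for them to be disjoint. Let $B_+$ be the $(n-a)$-skeleton of $A_+$, so that $\kappa\geq a$ on $B_+$.

In case (1), we have $4a>n$. By Lemma~\ref{lem:generic}, a fibre of $\mu$ has at most three points in $B_+$. So $f$ has affine signs over $B_+$, and Lemma~\ref{lem:comparison} applies.

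In case (2), sections of $\LL_e$ are functions. Let $B_-$ be the $b$-skeleton of $A_-$, on which $\kappa\geq n-b\geq a$. Consider the function equal to $1$ on $B_+$ and to $-1$ on $B_-$. A fibre of $\mu$ that meets $B_-$ has at most three points in $B_+\cup B_-$, because $n-b+3a>n$. On the other fibres, the function is constant and we can take $m=0$. So it has affine signs. Let $f'$ be given by Proposition~\ref{prop:signs}, and put $U_\pm=\{\pm f'>0\}\supset B_\pm$.

Let $a\leq q\leq b$. As $Z$ is null-homologous, it is two-sided and can be pushed into $\partial D\subset A_+$. Hence, for both signs,
\[
V_q(Z)\subset V_q(A_\pm)=V_q(B_\pm)\subset V_q(U_\pm).
\]
Since $U_+$ and $U_-$ are disjoint, both $V_{n-q}(U_-)$ and $V_{n-q}(U_+)$ lie in $V_q(Z)^\perp$. On the other hand,
\[
V_q(Z)^\perp=V_{n-q}(A_+)=V_{n-q}(B_+)\subset V_{n-q}(U_+).
\]
Therefore $V_{n-q}(U_+\cup U_-)=V_q(Z)^\perp$, and \eqref{eq:duality} gives $I^q(\X)=I^q(Z)$.
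\end{proof}

\section{Two restrictions on T-hypersurfaces}\label{sec:restrictions}

In this section, the triangulations need not be primitive or convex. The construction above used that any three values are taken by an affine function on $G$. Both restrictions come from the failure of this for four values: if $s_0+s_1+s_2+s_3=0$, then every vertex $v$ satisfies
\begin{equation}\label{eq:four}
\sum_{j=0}^3\big(\varepsilon(v)+\langle v,s_j\rangle\big)=0.
\end{equation}
We will also use the standard fact that if some cohomology classes vanish on respective open sets, their product vanishes on the union.

\begin{prop}[Cubic relation]\label{prop:cubic}
Let $\X$ be a T-hypersurface of $P=P_1\times P_2\times P_3$. If $\alpha_1,\alpha_2,\alpha_3\in I(\X)$, then
\[
\alpha_1|_{\R P_1}\times\alpha_2|_{\R P_2}\times\alpha_3|_{\R P_3}\in I(\X).
\]
\end{prop}

\begin{proof}
Write $s=s_1+s_2+s_3$ according to the decomposition $G=G_1\oplus G_2\oplus G_3$. Each $G_Q$ splits in the same way, so $r_j[s;x]:=[s_j;x]$ defines a continuous self-map of $\R P$. It preserves the $j$th factor and sends the other two into contractible subsets. Hence the class in the statement is $r_1^*\alpha_1\cup r_2^*\alpha_2\cup r_3^*\alpha_3$.

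Let $U=\{|f_\varepsilon|<1\}$. A point $[s;x]$ lies outside $U$ exactly when $\varepsilon(v)+\langle v,s\rangle$ is the same for all $v$ with $x_v>0$. By \eqref{eq:four}, if the three points $r_j[s;x]$ lie outside $U$, then so does $[s;x]$. So the open sets $r_j^{-1}(U)$ cover $\X$. As $U$ retracts by deformation onto $\X$, the class $r_j^*\alpha_j$ vanishes on $r_j^{-1}(U)$.
\end{proof}

\begin{prop}[Non-vanishing up to $n/4$]\label{prop:quarter}
Let $n\geq4$ and $P=[0,d_1]\times\cdots\times[0,d_4]\times\Delta$, where the $d_i$ are odd and $\Delta$ is an even dilatation of the standard $(n-4)$-simplex. Let $h\in H^1(\R P)$ be the hyperplane class of the factor $\R\Delta=\PP^{n-4}(\R)$. For every T-hypersurface $\X$ of $P$ and every $1\leq q\leq\frac n4$, we have $\omega h^{q-1}\notin I(\X)$.
\end{prop}

\begin{proof}
Write the coordinates of $\theta\in\R^4$ as $\theta_i=k_i+(-1)^{s_i}t_i$, with $k_i\in\Z$, $s_i\in\F_2$, and $t_i\in[0,\frac12]$. The maps $\theta_i\mapsto[s_i;2d_it_i]$ identify $\R P$ with $\Theta\times\R\Delta$, where $\Theta=\R^4/\Z^4$. By the parity assumptions,
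\[
F\big(\theta,[s';x']\big):=(-1)^{k_1+\cdots+k_4}f_\varepsilon\big((s,s');((2d_it_i)_i,x')\big)
\]
is a well-defined continuous function on $\R^4\times\R\Delta$. It changes sign when one $\theta_i$ increases by $1$. So $\omega$ is the reduction of $(1,1,1,1)\in\Z^4=H^1(\Theta;\Z)$, and $F$ descends to the double cover
\[
p\colon\tilde\Theta\times\R\Delta\longrightarrow\R P,\qquad\tilde\Theta=\R^4/\Lambda,\qquad\Lambda=\{z\in\Z^4\mid z_1+\cdots+z_4\text{ is even}\}.
\]

Suppose that $\alpha=\omega h^{q-1}$ lies in $I(\X)$. By \eqref{eq:duality}, it is dual to a cycle in $\{|f_\varepsilon|=1\}$. The map $p$ sends $\{F=1\}$ homeomorphically onto this set. Lifting the cycle, we obtain a class $\tilde\alpha\in H^q(\tilde\Theta\times\R\Delta)$ that vanishes on $\{F\neq1\}$ and whose transfer $p_!\tilde\alpha$ is $\alpha$. The deck transformation changes the sign of $F$ and, being a translation, acts trivially on cohomology. So $\tilde\alpha$ also vanishes on $\{F\neq-1\}$. In particular, $\tilde\alpha^2=0$.

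Write $\tilde\alpha=\sum_i\gamma_ih^{q-i}$ with $\gamma_i\in H^i(\tilde\Theta)$. As $h^{q-1}\neq0$, we have $p_!\gamma_1=\omega$. Lift $\gamma_1$ to an element $y$ of
\[
H^1(\tilde\Theta;\Z)=\Lambda^*=\Z^4\cup\left(\tfrac12+\Z\right)^4.
\]
The integral transfer of $y$ is $2y$, so the four integers $2y_i$ are odd. If $q\geq2$, then $2q\leq4q-4\leq n-4$ and $h^{2q}\neq0$. In that case, $\tilde\alpha^2=0$ forces $\gamma_0=0$.

Consider the sets
\[
J_0=\{4\},\quad J_1=\{2,3,4\},\quad J_2=\{1,3,4\},\quad J_3=\{1,2,4\}.
\]
Let $\psi_j\colon\R^4\to\R^4$ keep $\theta_i$ for $i\in J_j$ and replace $\theta_i$ by $t_i$ for $i\notin J_j$. Let $\pi_j$ be the linear projection that instead replaces the latter coordinates by $0$. The lattice
\[
\Gamma=\{z\in\Z^4\mid z_1\equiv z_2\equiv z_3\text{ and }z_4\equiv0\pmod 2\}
\]
has index $8$ and satisfies $\pi_j(\Gamma)\subset\Lambda$. Hence $\psi_j\times\mathrm{id}$ induces a map
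\[
\Psi_j\colon(\R^4/\Gamma)\times\R\Delta\longrightarrow\tilde\Theta\times\R\Delta,
\]
which is homotopic to the map induced by $\pi_j\times\mathrm{id}$.

The four images of a point under the $\Psi_j$ lie over the same point of $P$. Each index $i$ belongs to an even number of the sets $J_j$. So the four corresponding elements of $G$ add up to zero, and the four factors $(-1)^{k_1+\cdots+k_4}$ have product $1$. By \eqref{eq:four}, wherever the four functions $F\circ\Psi_j$ all have absolute value $1$, their product is $1$. Thus the open sets $\{F\circ\Psi_0\neq-1\}$ and $\{F\circ\Psi_j\neq1\}$, for $j=1,2,3$, form a cover, and
\[
\Psi_0^*\tilde\alpha\cup\Psi_1^*\tilde\alpha\cup\Psi_2^*\tilde\alpha\cup\Psi_3^*\tilde\alpha=0.
\]
Since $q=1$ or $\gamma_0=0$, the K\"unneth component of this product in $H^4(\R^4/\Gamma)\otimes H^{4q-4}(\R\Delta)$ is $\big(\prod_j\pi_j^*\gamma_1\big)h^{4q-4}$. We have $h^{4q-4}\neq0$ because $4q\leq n$. Up to sign, the value of $\prod_j\pi_j^*y$ on the fundamental class of $\R^4/\Gamma$ is
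\[
8\,y_1y_2y_3y_4\det\begin{pmatrix}0&0&0&1\\0&1&1&1\\1&0&1&1\\1&1&0&1\end{pmatrix}=-\prod_{i=1}^4(2y_i),
\]
which is odd. So this component is not zero, a contradiction.
\end{proof}

\begin{thm}[Rigidity]\label{thm:rigid}
Let $1\leq a\leq b<\frac n2$ be integers.
\begin{enumerate}
\item If $a\leq\frac n4$, there are a smooth $n$-polytope $P$ and a smooth hypersurface $Z$ dual to $\omega$ such that $I^a(\X)\neq I^a(Z)$ for every T-hypersurface of every odd dilatation of $P$.
\item If $b\geq 3a$, there are a smooth $n$-polytope $P$ and a null-homologous smooth hypersurface $Z$ such that no T-hypersurface of a dilatation of $P$ has both $I^a(\X)=I^a(Z)$ and $I^b(\X)=I^b(Z)$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), take $P$ as in Proposition~\ref{prop:quarter}; its odd dilatations have the same form. The hypersurface $Z=\{\theta_1+\cdots+\theta_4=0\}\times\R\Delta$ is dual to $\omega$, and $\omega$ vanishes on it. So $\omega h^{a-1}$ belongs to $I^a(Z)$ but not to $I^a(\X)$.

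For (2), note that $n>2b\geq6a$. Let $P$ be a polytope of $(\PP^a)^6\times\PP^{n-6a}$, and denote the hyperplane classes of the factors by $x_1,y_1,x_2,y_2,x_3,y_3,h$. Let $S\subset\R P$ be the product of the diagonals of the three pairs of factors $(x_j,y_j)$ with a linear subspace of dimension $b-3a$ of the last factor. It has dimension $b$. By Lemma~\ref{lem:boundary}, the boundary $Z$ of a tubular neighbourhood of $S$ has $I(Z)=I(S)$. This ideal contains the classes $\alpha_j=x_j^a+y_j^a$, but not $(x_1x_2x_3)^ah^{b-3a}$, which restricts to the top class of $S$.

Now group the factors as $(x_1,y_2)$, $(x_2,y_3)$, and $(x_3,y_1,h)$. The restriction of $\alpha_j$ to the $j$th group is $x_j^a$. If $I^a(\X)=I^a(Z)$, Proposition~\ref{prop:cubic} gives $(x_1x_2x_3)^a\in I(\X)$, and therefore $I^b(\X)\neq I^b(Z)$.
\end{proof}

\section{Degeneracy and ranks of the differentials}\label{sec:degeneracy}

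\begin{cor}\label{cor:page}
Let $1\leq q\leq\frac n2-1$. For every large even $d$, every linear subspace of $H^q(\R P)$ is the image of $\delta_q$ for some primitive patchwork of $dP$.
\end{cor}

\begin{proof}
There are finitely many subspaces, so we may fix one, say $J$. By R.~Thom's theorem \cite{Tho}, a basis of the annihilator of $J$ in $H_q(\R P)$ is represented by maps from closed $q$-manifolds. We make each manifold connected by connected sums. As $2q<n$, we may assume that the maps are disjoint embeddings. Let $S$ be the union of their images, or a point if the basis is empty. Then $I^q(S)=J$. Apply Lemma~\ref{lem:boundary}, Theorem~\ref{thm:flexible}(2) with $a=b=q$, and Proposition~\ref{prop:image}.
\end{proof}

The ideals of unions of toric subvarieties can be realised in all degrees simultaneously. We obtain them from triangulations with even vertices, as studied in \cite{Dem1}.

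\begin{prop}\label{prop:toric}
Let $W$ be a non-empty union of faces of $P$ of dimension less than $\frac n2$. For every large even $d$, there is a primitive patchwork of $dP$ with $I(\X)=I(\mu^{-1}(W))$.
\end{prop}

\begin{proof}
Choose an even $e$ such that the vertices of the barycentric subdivision of $eP$ lie in $2M$. Put $\varepsilon_0=1$ on the vertices in $eW$ and $\varepsilon_0=0$ on the others. Then $f_{\varepsilon_0}(s;x)$ does not depend on $s$. As $eW$ is a full subcomplex, the resulting T-hypersurface is the boundary of a regular neighbourhood of $\mu^{-1}(W)$. Apply Lemma~\ref{lem:boundary} and Theorem~\ref{thm:primitive}.
\end{proof}

If $W$ is a vertex, all the $\delta_q$ are surjective at the same time.

\begin{thm}[Products of projective spaces]\label{thm:products}
Suppose that the toric variety of $P$ is $\PP^{n_1}\times\cdots\times\PP^{n_k}$. A sequence $(\rho_q)_{1\leq q\leq n/2-1}$ is the sequence of ranks of the $\delta_q$ for a primitive T-hypersurface of some dilatation of $P$ if and only if there is a non-empty set of monomials dividing $x_1^{n_1}\cdots x_k^{n_k}$, closed under taking divisors, with exactly $\dim H^q(\R P)-\rho_q$ elements of degree $q$ for each such $q$. In that case, the sequence is realised by a primitive patchwork of $dP$ for every large even $d$.
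\end{thm}

\begin{proof}
We have $H^*(\R P)=\F_2[x_1,\dots,x_k]/(x_1^{n_1+1},\dots,x_k^{n_k+1})$. Fix a monomial order. The standard monomials of the non-zero graded quotient $H^*(\R P)/I(\X)$ form a basis of it, divide $x_1^{n_1}\cdots x_k^{n_k}$, and are closed under taking divisors. By Proposition~\ref{prop:image}, the condition is necessary.

Conversely, take such a set of monomials, and discard those of degree at least $\frac n2$. Call the remaining set $\mathcal M$. The polytope $P$ is a product of $k$ simplices. Choose a complete flag of faces $\Delta_j^0\subset\Delta_j^1\subset\cdots$ in the $j$th one. Let $W$ be the union of the faces $\Delta_1^{a_1}\times\cdots\times\Delta_k^{a_k}$ for $x_1^{a_1}\cdots x_k^{a_k}\in\mathcal M$. Then $\mu^{-1}(W)$ is a subcomplex of the product of the standard cell decompositions of the real projective spaces, and its cells are indexed by $\mathcal M$. The cellular boundary is zero modulo $2$, so $\dim V_q(\mu^{-1}(W))$ is the number of elements of $\mathcal M$ of degree $q$. Propositions~\ref{prop:toric} and~\ref{prop:image} conclude.
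\end{proof}

Following \cite{Kal,Che}, the \emph{rank} $\ell(\X)$ is the largest $\ell$ such that $I^q(\X)=0$ for all $q\leq\ell$. The \emph{degeneracy index} is the least $r_0$ such that $\df_r=0$ for all $r\geq r_0$.

\begin{cor}
For every large even $d$, the ranks of the primitive patchworks of degree $d$ in $\PP^n$ are exactly $0,1,\dots,\lfloor\frac{n-1}2\rfloor$. A patchwork of rank $\ell\leq\frac n2-2$ has degeneracy index $n-2\ell-1$.
\end{cor}

\begin{proof}
The upper bound is classical, \textit{cf.} \cite{Kal}: a hypersurface of even degree is two-sided, so $V(\X)$ is isotropic, which gives $2\ell<n$. Each value $\ell<\frac n2$ is attained by taking for $W$ a face of dimension $\ell$ in Proposition~\ref{prop:toric}. If $\ell\leq\frac n2-2$, the last non-zero differential lies on the page of $\delta_{\ell+1}$, whose index is $n-2\ell-2$.
\end{proof}

\begin{cor}\label{cor:conjecture}
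Let $n\geq6$ and $e\in\{0,1\}$. The conjecture holds for all primitive patchworks of all $dP$ with $d\equiv e\pmod 2$ if and only if $I^{\lfloor n/2\rfloor-1}(Z)=0$ for every smooth hypersurface $Z$ dual to $e\omega$.
\end{cor}

\begin{proof}
Put $q_0=\lfloor\frac n2\rfloor-1$, which exceeds $\frac n4$. If some $Z$ has $I^{q_0}(Z)\neq0$, then Theorem~\ref{thm:flexible}(1) gives patchworks with $\delta_{q_0}\neq0$ for all large $d\equiv e\pmod2$.

Conversely, suppose that $\delta_q\neq0$ for some primitive T-hypersurface $\X$ and some $q\leq q_0$. The algebra $H^*(\R P)$ is generated in degree $1$, see \cite{DJ}, and satisfies Poincar\'e duality. So a non-zero element of $I^q(\X)$ has a non-zero multiple in $I^{q_0}(\X)$. Approximate $f_\varepsilon$ by a smooth section transverse to zero. Its zero set $Z$ is dual to $e\omega$, is non-empty, and lies in $\{|f_\varepsilon|<1\}$. Hence $I^{q_0}(Z)\supset I^{q_0}(\X)\neq0$.
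\end{proof}

\begin{cor}[Odd cubes]\label{cor:cubes}
If $n\leq5$ and $d$ is odd, the spectral sequence of every primitive T-hypersurface of $[0,d]^n$ degenerates at the second page. If $n\geq6$, this fails for some primitive patchwork for every large odd $d$.
\end{cor}

\begin{proof}
There is no $\delta_q$ if $n\leq3$. If $n$ is $4$ or $5$, we must show that $I^1(\X)=0$. As $\X$ is dual to $\omega$, every $\alpha\in I^1(\X)$ satisfies $\omega\alpha=0$. In the exterior algebra $H^*(\R P)$, this leaves only $\alpha=0$ and $\alpha=\omega$. Proposition~\ref{prop:quarter}, applied with $q=1$ to the T-hypersurface induced on a $4$-dimensional face, excludes $\omega$.

If $n\geq6$, the subtorus $Z=\{\theta_1+\cdots+\theta_n=0\}$ of $\R P=\R^n/\Z^n$ is dual to $\omega$, and $I(Z)$ contains the multiples of $\omega$. Apply Theorem~\ref{thm:flexible}(1) with $a=b=\lfloor\frac n2\rfloor-1$.
\end{proof}

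For a general polytope, we do not have an algebraic description of the whole ideal $I(\X)$ in all degrees at once. Theorem~\ref{thm:primitive} removes primitivity and convexity from that problem, and Theorem~\ref{thm:rigid} shows that its answer differs from the answer for smooth hypersurfaces. We also do not know the least $d$ for which a given ideal is realised.

\end{document}
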